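\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{mainthm}{Main Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\pic}{\mathfrak{pic}}
\newcommand{\limone}{\operatorname{lim}^1}
\newcommand{\simto}{\xrightarrow{\ \sim\ }}

\title[A short proof of the inverse limit theorem]{A short proof of the inverse limit theorem for modules and Picard spaces in $K(n)$-local homotopy theory}
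\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Li and Zhang that the $K(n)$-local modules over a $K(n)$-local $\E_\infty$-ring $R$ form the limit of the module categories of the rings $R\wedge M_j$, where $\{M_j\}$ is a tower of generalized Moore spectra built by Burklund's construction. The main step is a degree count in a bar resolution. The equivalence is symmetric monoidal and identifies Picard spaces.

On Picard groups it gives a surjection whose kernel is a $\lim^1$ of unit groups. We show that this kernel can be nonzero, so the isomorphism of Picard groups in the original statement needs a further hypothesis; the Mittag-Leffler condition suffices. We also show that the equivalence depends on the multiplications in the tower, and not only on the underlying pro-spectrum.
\end{abstract}

\maketitle
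\tableofcontents

The group of invertible $K(n)$-local spectra \cite{HMS} carries a natural topology. Its source is a theorem of Hovey and Strickland \cite{HS99}: a $K(n)$-local spectrum $X$ is the limit of the spectra $X\wedge M_j$, where $\{M_j\}$ is a tower of generalized Moore spectra of type $n$. Burklund \cite{Bur} showed that generalized Moore spectra can be made into $\E_j$-rings with $j$ as large as one likes. One can therefore ask whether a $K(n)$-local module is the same thing as a compatible family of modules over these rings. Li and Zhang \cite[Main Theorem A]{LZ} state that it is, and use this to study Picard groups. The purpose of this paper is to give a short proof.

Their tower is obtained by iterating Burklund's quotient construction \cite[Proposition 2.1.4]{LZ}. We call the towers made in this way \emph{Burklund towers} (Definition \ref{defn:tower}).

\begin{thm*}[Main Theorem \ref{thm:main}]
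Let $\{M_j\}$ be a Burklund tower of type $n\ge1$ and let $R$ be a $K(n)$-local $\E_\infty$-ring. Base change gives equivalences
\[
\Mod_{K(n)}(R)\simto\lim_j\Mod(R\wedge M_j),\qquad \pic_{K(n)}(R)\simto\lim_j\pic(R\wedge M_j)
\]
of symmetric monoidal $\infty$-categories and of group-like $\E_\infty$-spaces. There is an exact sequence
\[
0\to\limone_j\pi_0(R\wedge M_j)^\times\to\Pic_{K(n)}(R)\to\lim_j\Pic(R\wedge M_j)\to0,
\]
whose left term vanishes if $\{\pi_0(R\wedge M_j)\}$ is Mittag-Leffler.
\end{thm*}

The proof has two steps. Call a map of rings $A\to B$ \emph{separable} if there is an $A$-bimodule map $A\to B\wedge B$ sending $1$ to $1\otimes1$. First, long enough composites in a Burklund tower are separable. To see this we build the bimodule map one skeleton of the bar resolution at a time, and all the obstruction groups are zero (Lemma \ref{lem:key}). Second, separability makes the tower $\{M_k\wedge X_j\}_j$ pro-isomorphic to $X_k$ on homotopy groups, for any compatible family $\{X_j\}$ (Lemma \ref{lem:counit}).

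The argument in \cite{LZ} uses a splitting that does not have the linearity required of it (Remark \ref{rem:splitting}). The closest earlier proof is a combination of two other papers. Meyer and Wagner \cite{MW} introduced separability in an equivalent form, as their condition (V). They verify it by identifying the tensor product of two Burklund quotients, as an algebra, with a trivial square-zero extension, and they construct towers of generalized Moore spectra that satisfy it \cite[Example 2.34]{MW}. Jin \cite[Theorems 3.60 and 3.78]{Jin} deduces the limit theorem from their condition. Ben-Moshe \cite{BM} proves a parallel theorem for quotients of even rings, from a pro-constancy statement for algebras.

We claim no novelty for the second step. The simplification is in the first, which here needs no algebra structure on a tensor product, no comparison with square-zero extensions, and no obstruction theory for algebra structures or algebra maps. Its input is a vanishing range in Burklund's deformation, which is also used in \cite[\S9]{BHR}. The theorem presupposes a tower, but for completeness we construct one in Proposition \ref{prop:exist}; only there do we use the cell structures of Burklund's algebras.

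Our statement falls short of the printed one in two respects. The first is unavoidable. Li and Zhang assert that the map on Picard groups is always an isomorphism, and this is false.

\begin{prop*}[\ref{prop:lim1}]
At every prime and every height $n\ge1$, there is a $K(n)$-local $\E_\infty$-ring $R$ for which $\Pic_{K(n)}(R)\to\lim_j\Pic(R\wedge M_j)$ is not injective.
\end{prop*}

The Mittag-Leffler condition that repairs the assertion is already a hypothesis of the descent spectral sequence in \cite{LZ}, where it is checked for the rings $E_n^{hG}$.

The second concerns the tower. After constructing a tower, Li and Zhang fix any tower of $\E_j$-rings with the same listed properties. We treat the towers given by their construction, and more generally all separable towers. We do not know whether the theorem holds for arbitrary $\E_j$-structures on a tower of generalized Moore spectra. It cannot be deduced from the underlying pro-spectrum.

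\begin{prop*}[\ref{prop:circle}]
There is a tower of $\E_j$-rings, finite of type $n$ and isomorphic to $\{M_j\}$ as a pro-spectrum, for which the limit theorem fails.
\end{prop*}

\subsection*{Notation and conventions}
\begin{itemize}
\item All spectra are $p$-local, $S$ is the $p$-local sphere, and $E_n$ is Morava $E$-theory. We write $[X,Y]$ for homotopy classes of maps.
\item Rings are $\E_1$-rings, and modules are left modules, unless stated otherwise. $\Mod_{K(n)}(R)\subseteq\Mod(R)$ is the full subcategory of $K(n)$-local modules, with the localized tensor product.
\item $\pic$ is the space of invertible modules and $\Pic=\pi_0\pic$. A subscript $K(n)$ refers to $\Mod_{K(n)}$.
\item A \emph{tower of $\E_j$-rings} $\{M_j\}_{j\ge2}$ consists of an $\E_j$-ring $M_j$ and an $\E_j$-map $M_{j+1}\to M_j$ for each $j$. We put $R_j=R\wedge M_j$.
\end{itemize}

\section{Recollections on module categories and Burklund's quotients}

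This section fixes the results that we quote. Nothing in it is new.

\subsection{Limits of module categories and their Picard spaces}\label{subsec:limits}

Let $R$ be an $\E_\infty$-ring and $\{M_j\}$ a tower of rings. An object of $\lim_j\Mod(R_j)$ is a family of $R_j$-modules $X_j$ with equivalences $R_j\wedge_{R_{j+1}}X_{j+1}\simeq X_j$. In particular $M_k\wedge_{M_j}X_j\simeq X_k$ for $j\ge k$. The base change functor
\[
F\colon\Mod(R)\longrightarrow\lim_j\Mod(R_j),\qquad Y\longmapsto\{M_j\wedge Y\},
\]
has the right adjoint $G\{X_j\}=\lim_jX_j$ (see for example \cite{HY}). The $k$-th component of the counit is the map $M_k\wedge\lim_jX_j\to X_k$ induced by the projection and the action.

Modules over an $\E_{m+1}$-ring form an $\E_m$-monoidal $\infty$-category, functorially in the ring \cite[\S7.1.2]{HA}. Suppose that $\{M_j\}$ is a tower of $\E_j$-rings. Discarding the terms with $j\le m$ does not change the limit, so $\lim_j\Mod(R_j)$ and $F$ are $\E_m$-monoidal, compatibly for all $m$. Since $\E_\infty$ is the colimit of the operads $\E_m$ \cite[Corollary 5.1.1.5]{HA}, they are symmetric monoidal.

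The Picard space functor preserves limits of $\E_m$-monoidal $\infty$-categories, since passing to the maximal subgroupoid and then to its units are both right adjoints (compare \cite[Proposition 2.2.3]{MS}). For an $\E_2$-ring $A$ we have $\pi_1\pic(A)=\pi_0(A)^\times$.

\subsection{Burklund's quotient algebras}

Burklund constructs his algebras in a deformation of the module category, due to Patchkoria and Pstr\k{a}gowski \cite{PP}. We need the following summary of the construction.

\begin{thm}[Burklund, \cite{Bur}]\label{thm:burklund}
Let $W$ be an $\E_{m+1}$-ring with $m\ge2$. Let $v\in\pi_dW$ be an element of even degree such that $W/v$ has a unital multiplication; the square of any element of even degree qualifies. There are a stable presentably $\E_m$-monoidal $\infty$-category $(\D,\otimes,\one)$ and $\E_m$-monoidal functors
\[
\Mod(W)\xrightarrow{\ \nu\ }\D\xrightarrow{\ \rho\ }\Mod(W),
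\]
such that $\rho$ preserves colimits, $\rho\nu\simeq\mathrm{id}$, and the following hold.
\begin{enumerate}
\item Put $J=\Sigma^{-1}\nu(\Sigma^{d+1}W)$. There is a map $\tilde v\colon J\to\one$ with $\rho(\tilde v)=v$ and with cofiber $\nu(W/v)$.
\item If $X$ is a compact $W$-module, $Y$ is any $W$-module and $s>0$, then
\[
[\Sigma^{-s}\nu X,\ \nu(W/v\wedge_WY)]=0.
\]
\item For $1\le l\le m$ and $q>l$, the cofiber $\one/\tilde v^q$ of $\tilde v^{\otimes q}\colon J^{\otimes q}\to\one$ has a unique $\E_l$-algebra structure, and the maps $\one/\tilde v^{q+1}\to\one/\tilde v^q$ are maps of $\E_l$-algebras.
\item This $\E_l$-algebra is the colimit of a sequence that starts at $\one$ and whose $r$-th step, $r\ge1$, is a pushout along the augmentation of the free $\E_l$-algebra on an object $Z_r$. Each $Z_r$ is a finite extension of objects $\Sigma^{-1-l-c}(\Sigma^{l+1}J^{\otimes q})^{\otimes r}$ with $c\ge0$.
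\end{enumerate}
\end{thm}

Here $\D$ is the Ind-completion of the deformation of compact modules in \cite[\S4]{Bur}, the functor $\rho$ inverts $\tau$, and $\nu$ is extended from compact modules by filtered colimits. Parts (1) and (2) are \cite[Recollection 4.1 and Lemma 4.5]{Bur}; the case of general $Y$ follows because $\nu X$ is compact. Part (3) is the form in which \cite[Theorem 1.5]{Bur} is proved in \cite[\S5]{Bur}, and (4) is \cite[Proposition 2.4 and Lemma 2.6]{Bur}. For squares, see the footnote to \cite[Theorem 1.4]{Bur}.

By definition, \emph{Burklund's quotient} $W/v^q$ is the algebra $\rho(\one/\tilde v^q)$, and the maps between these quotients come from (3). We will use repeatedly that $J^{\otimes i}$ has the form $\Sigma^{-i}\nu X$ with $X$ compact.

\section{The inverse limit theorem for $K(n)$-local modules}

In this section we prove Main Theorem \ref{thm:main}. We show in \S\ref{subsec:towers} that Burklund towers are separable, and in \S\ref{subsec:modules} that separability gives the equivalence of module categories. The statements about Picard spaces and groups are deduced in \S\ref{subsec:picard}.

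\subsection{Separable towers of generalized Moore spectra}\label{subsec:towers}

The following definition adapts the classical separability idempotent to a map of rings. For $W=S$ it is a reformulation of the factorization in condition (V) of \cite{MW}.

\begin{defn}\label{defn:sep}
Let $A\to B\leftarrow W$ be maps of rings. The map $A\to B$ is \textbf{separable over $W$} if there is a map of $A$-bimodules
\[
e\colon A\longrightarrow B\wedge_WB
\]
with $e(1)=1\otimes1$ in $\pi_0$. When $W=S$ we say \textbf{separable}. A tower of rings $\{M_j\}$ is \textbf{separable} if for every $k$ there is a $j\ge k$ such that $M_j\to M_k$ is separable.
\end{defn}

\begin{lem}\label{lem:formal}
Suppose that $A\to B$ is separable over $W$.
\begin{enumerate}
\item Any composite of ring maps $A'\to A\to B\to B'$ is separable over $W$.
\item If $W\to B$ is separable, then $A\to B$ is separable.
\end{enumerate}
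\end{lem}

\begin{proof}
For (1), take the composite $A'\to A\xrightarrow{e}B\wedge_WB\to B'\wedge_WB'$. For (2), the given $W$-bimodule map $W\to B\wedge B$ extends to a $B$-bimodule map $B\wedge_WW\wedge_WB\to B\wedge B$ that preserves $1\otimes1$. Compose it with $e$.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{lem:key}
Let $W$ and $v$ be as in Theorem \ref{thm:burklund}, and let $q\ge2$. Then $W/v^{2q}\to W/v^q$ is separable over $W$.
\end{lem}

\begin{proof}
Put $A=\one/\tilde v^{2q}$ and $B=\one/\tilde v^q$. We extend the map of $A$-bimodules $A\otimes A\to B\otimes B$ along the multiplication $A\otimes A\to A$. Applying $\rho$ then gives $e$.

The object $B$ is a finite extension of the objects $J^{\otimes i}\otimes\nu(W/v)$ with $0\le i<q$. So $B\otimes B$ is a finite extension of objects $\Sigma^{-i}\nu(W/v\wedge_WY)$ with $0\le i\le2q-2$. By Theorem \ref{thm:burklund}(2),
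\begin{equation}\label{eqn:vanish}
[\Sigma^{-s}\nu X,\ B\otimes B]=0\qquad\text{for $X$ compact and $s\ge2q-1$.}
\end{equation}

Filter the bimodule $A$ by the skeleta of its bar resolution $A\otimes A^{\otimes\bullet}\otimes A$. The $0$-skeleton is $A\otimes A$. For $r\ge1$, the quotient of the $r$-skeleton by the $(r-1)$-skeleton is the free bimodule on $\Sigma^r\bar A^{\otimes r}$, where $\bar A=\Sigma J^{\otimes2q}$ is the cofiber of the unit of $A$. The obstruction to extending a map over the $r$-skeleton therefore lies in
\[
[\Sigma^{r-1}\bar A^{\otimes r},\ B\otimes B]=[\Sigma^{2r-1}J^{\otimes2qr},\ B\otimes B].
\]
The source has the form $\Sigma^{-s}\nu X$ with $s=(2q-2)r+1\ge2q-1$. By \eqref{eqn:vanish} every obstruction vanishes, and the map extends over the colimit $A$ of the skeleta.
\end{proof}

\begin{defn}\label{defn:tower}
The \textbf{Burklund tower} of type $0$ is the constant tower $S$. A tower of $\E_j$-rings $\{M_j\}$ is a Burklund tower of type $n\ge1$ if there is a Burklund tower $\{W_j\}$ of type $n-1$ with the following properties.
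\begin{enumerate}
\item[(a)] $M_j$ is Burklund's quotient $W_{j+1}/w_j^{q_j}$, where $q_j>j$ and $w_j$ is an element as in Theorem \ref{thm:burklund} that acts on $W_{j+1}$ as a $v_{n-1}$-self map.
\item[(b)] The ring maps $W_{j+1}\to M_j$ commute with the transition maps. For infinitely many $j$, the ring map $M_{j+1}\to M_j$ factors through $W_{j+1}/w_j^{2q_j}\to M_j$.
\end{enumerate}
\end{defn}

The terms of such a tower are generalized Moore spectra of type $n$. The definition records the recipe in \cite[Proposition 2.1.4]{LZ}. There too the terms are Burklund quotients of the terms of the previous tower, and each transition map is defined as a composite through the quotient by a higher power of the self map.

\begin{prop}\label{prop:sep}
Every Burklund tower is separable.
\end{prop}

\begin{proof}
We use induction on the type; type $0$ is clear. Given $k$, choose $j\ge k$ such that $W_{j+1}\to W_{k+1}$ is separable and the factorization in (b) exists. By Lemma \ref{lem:formal}(1), the map $W_{j+1}\to M_k$ is separable. By Lemmas \ref{lem:key} and \ref{lem:formal}(1), the map $M_{j+1}\to M_k$ is separable over $W_{j+1}$. By Lemma \ref{lem:formal}(2), it is separable.
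\end{proof}

The last result of this subsection shows that the theorem is not vacuous, and is not used in its proof. Other constructions are given in \cite[Proposition 2.1.4]{LZ} and \cite[Example 2.34]{MW}.

\begin{prop}\label{prop:exist}
Burklund towers of every type exist.
\end{prop}

\begin{proof}
Let $\{W_j\}$ be a Burklund tower of type $n-1$. Each term $W$ has an element that acts as a $v_{n-1}$-self map. For $n=1$ take $p$. For $n>1$, choose a $v_{n-1}$-self map $f$ \cite[Theorem 9]{HS98}. Such maps commute with any given map after passing to powers \cite[Corollary 3.8]{HS98}, so the multiplication $\mu$ of $W$ satisfies $\mu(f^a\wedge1)=f^b\mu$ for some $a,b>0$. Hence $f^b$ is multiplication by $f^a(1)$. A fourth power of this element, or any power of that, satisfies the hypothesis of Theorem \ref{thm:burklund}.

Put $q_j=j+1$, and choose any such element $w_2$ to define $M_2$. Given $M_j$, put $W=W_{j+2}$ and $B=W_{j+1}/w_j^{2q_j}$. By restriction of scalars, $B$ is an $\E_j$-algebra in $\Mod(W)$. Let $w\in\pi_*W$ be an element as above. Its image in $K(i)_*B$ is nilpotent for every $0\le i\le\infty$: for $i<n$ this ring is zero, and for $i\ge n$ the element is already nilpotent in $K(i)_*W$. By the nilpotence theorem \cite[Theorem 3]{HS98}, some power $v=w_{j+1}$ of $w$ is zero in $\pi_*B$. Define $M_{j+1}=W/v^{j+2}$.

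The unit of $B$ extends over $W/v$, so $B$ is a retract of $W/v\wedge_WB$. Thus $[\Sigma^{-s}\nu X,\nu B]=0$ for $X$ compact and $s>0$. Apply Theorem \ref{thm:burklund}(4) with $l=j$ and $q=j+2$. Then $Z_r$ is an extension of objects $\Sigma^{-s}\nu X$ with $s=1+j+c+r>0$, so $[Z_r,\nu B]=0$. The unit of $\nu B$ therefore extends over all the pushouts to an $\E_j$-map $\one/\tilde v^{j+2}\to\nu B$. By uniqueness in Theorem \ref{thm:burklund}(3), its source is the $\E_j$-algebra underlying the $\E_{j+1}$-algebra $\one/\tilde v^{j+2}$. Applying $\rho$ gives maps $M_{j+1}\to B\to M_j$ of $\E_j$-algebras over $W$, as required.
\end{proof}

\subsection{Modules over a separable tower}\label{subsec:modules}

In this subsection, $\{M_j\}$ is any separable tower of rings whose terms are finite spectra of type $n\ge1$, and $R$ is a $K(n)$-local $\E_\infty$-ring.

\begin{thm}\label{thm:modules}
Base change is an equivalence $F\colon\Mod_{K(n)}(R)\to\lim_j\Mod(R_j)$. If $\{M_j\}$ is a tower of $\E_j$-rings, then it is symmetric monoidal.
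\end{thm}

We need two lemmas. The first is standard.

\begin{lem}\label{lem:local}
Every $R_j$-module $X$ is $K(n)$-local. In other words, $\Mod_{K(n)}(R_j)=\Mod(R_j)$.
\end{lem}

\begin{proof}
The ring $R$ is $E_n$-local and $E_n$-localization is smashing \cite[Theorem 7.5.6]{Rav}, so $X$ is $E_n$-local. If $Z$ is $K(n)$-acyclic, then its smash product with the dual $DM_j$ is $K(i)$-acyclic for all $i\le n$, hence $E_n$-acyclic. So $[Z,M_j\wedge X]=[Z\wedge DM_j,X]=0$. Finally, $X$ is a retract of $M_j\wedge X$.
\end{proof}

\begin{lem}\label{lem:counit}
For every object $\{X_j\}$ of $\lim_j\Mod(R_j)$ and every $k$, the map $M_k\wedge\lim_jX_j\to X_k$ is an equivalence.
\end{lem}

\begin{proof}
Since $M_k$ is finite, this map is the limit over $j\ge k$ of the maps
\[
a_j\colon M_k\wedge X_j\longrightarrow M_k\wedge_{M_j}X_j\simeq X_k.
\]
Fix $j\ge k$, and choose $l\ge j$ such that $M_l\to M_j$ is separable. Extending scalars on the left in $M_l\xrightarrow{e}M_j\wedge M_j\to M_k\wedge M_j$ gives the middle map in the following sequence of $(M_k,M_l)$-bimodules, where $\mu_l$ and $\mu_j$ are the right actions:
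\[
M_k\wedge M_l\xrightarrow{\ \mu_l\ }M_k\xrightarrow{\ \sigma\ }M_k\wedge M_j\xrightarrow{\ \mu_j\ }M_k,\qquad\sigma(1)=1\otimes1.
\]
The composite $\sigma\mu_l$ is the transition map, because its source is the free bimodule on $1\otimes1$. The composite $\mu_j\sigma$ is an equivalence, because it is left $M_k$-linear and fixes $1$. Applying $-\wedge_{M_l}X_l$ gives
\[
M_k\wedge X_l\xrightarrow{\ a_l\ }X_k\longrightarrow M_k\wedge X_j\xrightarrow{\ a_j\ }X_k,
\]
where the first two maps compose to the transition map and the last two compose to an equivalence.

It follows that $\pi_*a_j$ is surjective, so the homotopy groups of the fiber of $a_j$ are $\ker\pi_*a_j$. It also follows that $\ker\pi_*a_l\to\ker\pi_*a_j$ is zero. The tower of kernels is therefore pro-zero, and the limit of the fibers vanishes by the Milnor sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modules}]
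By Lemma \ref{lem:local}, the right adjoint $G$ takes values in $\Mod_{K(n)}(R)$. By Lemma \ref{lem:counit}, the counit is an equivalence. By the triangle identity, $F$ sends the unit to an equivalence. But $F$ is conservative on $K(n)$-local modules, since $M_j\wedge Y=0$ implies $K(n)_*Y=0$ by the K\"unneth formula. So the unit is an equivalence as well.

For a tower of $\E_j$-rings, $F$ is symmetric monoidal on $\Mod(R)$ by \S\ref{subsec:limits}. It kills every $K(n)$-acyclic module $Y$, because $M_j\wedge Y$ is then both acyclic and local. Hence it factors as a symmetric monoidal functor through the localization $\Mod(R)\to\Mod_{K(n)}(R)$.
\end{proof}

In particular, taking $R=L_{K(n)}S$, we recover the equivalence $Y\simeq\lim_jM_j\wedge Y$ for every $K(n)$-local spectrum $Y$.

\subsection{Consequences for Picard spaces and groups}\label{subsec:picard}

\begin{mainthm}\label{thm:main}
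Let $\{M_j\}$ be a Burklund tower of type $n\ge1$, or more generally a separable tower of $\E_j$-rings whose terms are finite of type $n$. Let $R$ be a $K(n)$-local $\E_\infty$-ring.
\begin{enumerate}
\item Base change gives equivalences of symmetric monoidal $\infty$-categories
\[
\Mod_{K(n)}(R)\simto\lim_j\Mod_{K(n)}(R_j)=\lim_j\Mod(R_j).
\]
\item It gives an equivalence of group-like $\E_\infty$-spaces $\pic_{K(n)}(R)\simto\lim_j\pic(R_j)$.
\item There is an exact sequence of abelian groups
\[
0\to\limone_j\pi_0(R_j)^\times\to\Pic_{K(n)}(R)\to\lim_j\Pic(R_j)\to0.
\]
If $\{\pi_0R_j\}$ is Mittag-Leffler, for instance if its terms are finite, then $\Pic_{K(n)}(R)\cong\lim_j\Pic(R_j)$.
\end{enumerate}
\end{mainthm}

\begin{proof}
Part (1) is Proposition \ref{prop:sep}, Theorem \ref{thm:modules} and Lemma \ref{lem:local}. Part (2) follows because $\pic$ preserves limits, and the sequence in (3) is the Milnor sequence of (2).

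Suppose that $\{\pi_0R_j\}$ is Mittag-Leffler, and fix $k$. The stable image in $\pi_0R_k$ is the image of $\lim_j\pi_0R_j$. Since $R\simeq\lim_jR_j$, it is also the image of $\pi_0R$. An element of $\pi_0R$ that becomes a unit in $\pi_0R_k$ is a unit, because $M_k\wedge-$ is conservative on $K(n)$-local spectra. So for all large $j$, the groups $\pi_0(R_j)^\times$ and $\pi_0(R)^\times$ have the same image in $\pi_0(R_k)^\times$. The tower of unit groups is thus Mittag-Leffler, and its $\lim^1$ vanishes.
\end{proof}

\section{Counterexamples to stronger statements}

We now justify the two differences between Main Theorem \ref{thm:main} and \cite[Main Theorem A]{LZ}. Throughout, $\{M_j\}$ is a Burklund tower of type $n\ge1$. Each $M_j$ is annihilated by a power of $p$.

\subsection{A nonzero kernel on Picard groups}

We start from the standard example of a derived complete module that is not separated.

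\begin{prop}\label{prop:lim1}
There is a $K(n)$-local $\E_\infty$-ring $R$ such that $\Pic_{K(n)}(R)\to\lim_j\Pic(R_j)$ is not injective.
\end{prop}

\begin{proof}
Let $P=L_{K(n)}\bigvee_{i\ge0}E_n$. Then $\pi_0P$ is the completion of $\bigoplus_i\pi_0E_n$ at the maximal ideal \cite[Proposition 8.4]{HS99}, that is, the module of sequences in $\pi_0E_n$ that tend to zero. Let $f\colon P\to P$ be multiplication by $p^i$ on the $i$-th summand, and let $C$ be its cofiber.

The sequence $x=(1,p,p^2,\dots)$ is not in the image of $f$, since $(1,1,1,\dots)$ does not tend to zero. So $x$ has nonzero image $\bar x\in\pi_0C$. For every $a$ we have
\[
x=f(\underbrace{1,\dots,1}_a,0,0,\dots)+p^a(\underbrace{0,\dots,0}_a,1,p,p^2,\dots).
\]
Thus $\bar x$ is divisible by every power of $p$, and it maps to zero in each $\pi_0(C\wedge M_j)$. Since $C\simeq\lim_jC\wedge M_j$, the Milnor sequence shows that $\limone_j\pi_1(C\wedge M_j)\ne0$.

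Let $R$ be the trivial square-zero extension $L_{K(n)}S\oplus\Sigma^{-1}C$. Then $\pi_0R_j$ is a split extension of $\pi_0(L_{K(n)}S\wedge M_j)$ by the square-zero ideal $\pi_1(C\wedge M_j)$, compatibly in $j$. Through $y\mapsto1+y$, the tower $\{\pi_1(C\wedge M_j)\}$ is a direct factor of the tower $\{\pi_0(R_j)^\times\}$. So $\limone_j\pi_0(R_j)^\times\ne0$, and Main Theorem \ref{thm:main}(3) completes the proof.
\end{proof}

\begin{rem}
The proof uses only the equivalence of Picard spaces and the formula $C\simeq\lim_jC\wedge M_j$. So no choice of tower makes all the assertions of \cite[Main Theorem A]{LZ} true together. The injectivity argument there passes to the limit over equivalences $X\wedge M_j\simeq R_j$. The $\lim^1$ term is the obstruction to choosing them compatibly.
\end{rem}

\subsection{Dependence on the multiplications in the tower}

Let $S^{S^1}$ be the $\E_\infty$-ring of spherical cochains on the circle. Put $A_j=M_j\wedge S^{S^1}$. As transition maps take those of $\{M_j\}$, smashed with the map induced by the degree $p$ self-map of $S^1$.

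\begin{prop}\label{prop:circle}
The tower $\{A_j\}$ is a tower of $\E_j$-rings that are finite of type $n$, and $\{M_j\}\to\{A_j\}$ is an isomorphism of pro-spectra. However, for $R=E_n$ the functor $\Mod_{K(n)}(R)\to\lim_j\Mod(R\wedge A_j)$ is not essentially surjective.
\end{prop}

\begin{proof}
We have $S^{S^1}\simeq S\vee\Sigma^{-1}S$, and the degree $p$ map acts by $1\vee p$. The second summand contributes a pro-zero tower, since $p$ is nilpotent on each $M_j$. This proves the first sentence.

A local system of $R_j$-modules on $S^1$ is a module with an automorphism $T$. The constant local system $R_j=R_j[T^{\pm1}]/(T-1)$ is compact, with endomorphism ring $R\wedge A_j$. So $\Mod(R\wedge A_j)$ is the localizing subcategory that it generates. This subcategory consists of the local systems for which $T-1$ is locally nilpotent on homotopy groups. In these terms, the transition functors extend scalars along $R_{j+1}\to R_j$ and replace $T$ by $T^p$. Objects that come from $\Mod_{K(n)}(R)$ have $T=1$.

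Let $X_j=R_j\wedge(\Z[1/p]/\Z)_+$, with $T$ acting as translation by $p^{-j}$. These local systems are compatible. On $\pi_*X_j$ we have $T^{p^j}=1$ and $p$ is nilpotent, so $T-1$ is nilpotent. Hence $\{X_j\}$ is an object of the limit. It is not in the essential image, because $T\ne1$ on $\pi_*X_j$.
\end{proof}

\begin{rem}\label{rem:splitting}
The proof in \cite[\S2.2]{LZ} splits $M_k\wedge M_j$ as a wedge of suspensions of $M_k$, and then applies $-\wedge_{M_j}X_j$ to the splitting. This requires a splitting of right $M_j$-modules, which need not exist. For $M_k=S/p^a$ and $M_j=S/p^b$ with $0<a<b$, smashing such a splitting with $H\Z$ would make $\Z/p^a$ a retract of a perfect complex over $\Z/p^b$. But $\Z/p^a$ has infinite projective dimension. Separability supplies what the argument needs: the section $\sigma$ in Lemma \ref{lem:counit} is right linear over a later term $M_l$ of the tower.
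\end{rem}

\end{document}
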